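# Inradius rigidity without the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasue and, independently, M. Li proved that a complete Riemannian $n$-manifold with $\mathrm{Ric}\ge 0$ and boundary mean curvature at least $n-1$ has inradius at most $1$, and that this value is attained only by the Euclidean unit ball. We give a short proof that uses only Jacobi fields and the change of variables inequality. The new step is an observation about a point at distance $1$ from the boundary. If some geodesic from that point were not a shortest path to the boundary, then a family of subsets of the boundary that decreases to the empty set would have area bounded away from zero.

## 1. Introduction

Throughout, $M$ is a connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary, and $M$ is complete for its distance $d$. Put $\rho=d(\cdot,\partial M)$. Let $N$ be the inner unit normal of $\partial M$, let $h=-\nabla N$ be the shape operator, and let $H=\operatorname{tr}h$. The Euclidean unit ball has $H=n-1$.

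**Theorem.** *Suppose that $\mathrm{Ric}\ge0$ and $H\ge (n-1)k$ for a constant $k>0$.*

*(a) $\rho\le 1/k$ on $M$.*

*(b) If $\rho(p)=1/k$ for some $p\in M$, then $M$ is isometric to the closed Euclidean ball of radius $1/k$.*

*(c) If $\partial M$ is compact, then $M$ is compact, and $\sup\rho=1/k$ if and only if $M$ is isometric to that ball.*

Parts (a) and (c) form the main theorem of Li [10, Theorem 1.1]. Kasue [9, Theorem A] had earlier proved (a) and (b), for general lower Ricci bounds. See [13] for the history.

### Previous proofs

Part (a) is a Myers-type estimate. The difficulty lies in the equality case, where information along one geodesic has to be spread over all of $M$. Take $k=1$.

Li first shows that $\partial M$ is connected, by a Frankel-type argument. He then uses the maximum principle for hypersurfaces and Calabi's maximum principle [4] to show that $M$ is a geodesic ball. He finishes with an integral identity and a rigidity theorem of Ros [12].

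The simplest previous proof I know follows the Cheeger–Gromoll splitting argument [5] and is written out concisely by Ge [7]. With $r=d(p,\cdot)$, it has four steps.

1. Prove the two comparison inequalities $\Delta r\le (n-1)/r$ and $\Delta\rho\le-(n-1)/(1-\rho)$ where these functions are smooth.
2. Extend both inequalities across the cut loci, in the barrier or distributional sense.
3. Apply the strong maximum principle for nonsmooth functions to $r+\rho-1\ge0$.
4. Deduce that $r$ is smooth away from $p$, and recover the metric from equality in Bochner's formula.

The same scheme underlies the weighted and nonsmooth versions of the theorem [14, 3].

### What is new

The theorem is known, and the contribution of this note is its proof. We keep one ingredient of the standard proof, the ODE computation behind the inequality for $\Delta\rho$. This is the Jacobian estimate of Heintze and Karcher [8], which we prove with its equality case in Step 1.

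The new part is Step 2, where a single volume estimate for a small sector at $p$ replaces the maximum principle. We never differentiate a distance function. Hence we need no comparison theorem for $r$, no weak differential inequalities, no information about the size or structure of a cut locus, and no regularity argument. We also do not use Bishop–Gromov comparison, connectedness of $\partial M$, or any other rigidity theorem.

Estimating a volume by covering the region with normal geodesics is the method of [8]. Li and Wei [11] use it in the hyperbolic version of this problem, but only after the maximum principle has shown that $M$ is a geodesic ball. Shiohama's proof [15] of Cheng's maximal diameter theorem is a precedent for obtaining rigidity from volumes; it relies on Bishop–Gromov comparison and its equality case. To my knowledge, the argument of Step 2 has not appeared before.

## 2. Background

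We use three textbook facts, none of which involves a curvature hypothesis.

For $q\in\partial M$, let $\gamma_q$ be the geodesic with $\gamma_q(0)=q$ and $\gamma_q'(0)=N(q)$. Put $E(q,t)=\gamma_q(t)$. The map $E$ is smooth on the open set of pairs $(q,t)$, $t>0$, for which $\gamma_q$ is defined and lies in the interior of $M$ on $(0,t]$.

**(F1) Hopf–Rinow and first variation** [2, §2.5], [1, Ch. 11]. Closed bounded subsets of $M$ are compact, so every $x\in M$ has a nearest boundary point. For any such point $q$ we have $x=\gamma_q(\rho(x))$, and $\rho(\gamma_q(t))=t$ for $0\le t\le\rho(x)$.

**(F2) Jacobi fields and focal points** [1, Ch. 11]. Fix $q$, and identify $\gamma_q'(t)^\perp$ with $T_q\partial M$ by parallel transport. The derivative $A(t)$ of $E(\cdot,t)$ at $q$ solves
$$A''+RA=0,\qquad A(0)=I,\qquad A'(0)=-h,$$
where $R=R(\cdot,\gamma_q')\gamma_q'$ is symmetric with trace $\mathrm{Ric}(\gamma_q',\gamma_q')$. The Jacobian of $E$ at $(q,t)$ is $|\det A(t)|$. A shortest path from $\partial M$ has no focal point before its end: if $\rho(\gamma_q(\ell))=\ell$, then $A(t)$ is invertible for $0\le t<\ell$.

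**(F3) Change of variables inequality** [6, §3.2]. Let $\Phi$ be a smooth map between Riemannian $n$-manifolds, not necessarily injective. For every Borel set $Z$,
$$\operatorname{vol}\Phi(Z)\le\int_Z|\det d\Phi|.$$

## 3. Proof of the theorem

Rescale the metric so that $k=1$.

### Step 1. Along one geodesic

**Lemma.** *If $\rho(\gamma_q(\ell))=\ell>0$, then $\ell\le1$ and $|\det A(\ell)|\le(1-\ell)^{n-1}$. If moreover $\ell=1$, then $A(t)=(1-t)I$ for $0\le t\le 1$.*

*Proof.* Put $m=n-1$. By (F2), on $[0,\ell)$ we may define
$$j=(\det A)^{1/m}>0,\qquad U=A'A^{-1},\qquad u=\frac{\operatorname{tr}U}{m}=\frac{j'}{j}.$$
Then $U'=-U^2-R$ and $U(0)=-h$. The transpose of $U$ solves the same initial value problem, so $U$ is symmetric. Taking traces gives
$$m\,\frac{j''}{j}=mu'+mu^2=-|U-uI|^2-\mathrm{Ric}(\gamma_q',\gamma_q'). \tag{1}$$
Thus $j$ is concave, with $j(0)=1$ and $j'(0)=-H(q)/m\le-1$. Hence $0<j(t)\le1-t$ on $[0,\ell)$. Letting $t\to\ell$ proves the first assertion.

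If $\ell=1$, then $j(t)\to0$ as $t\to1$, and the concave function $j$ also lies on or above its chord $1-t$. So $j=1-t$, and (1) gives $U=uI$. Therefore $(A/j)'=(U-uI)A/j=0$, and $A=(1-t)I$. ∎

The Lemma and (F1) prove (a). For (b), fix $p$ with $\rho(p)=1$.

### Step 2. Every direction at $p$ starts a shortest path to the boundary

By (F1), the initial directions of the shortest paths from $p$ to $\partial M$ form the compact set
$$S=\{-\gamma_q'(1):\ q\in\partial M,\ d(p,q)=1\}.$$
We claim that $S$ is the whole unit sphere of $T_pM$.

Suppose not. Then its complement $W$ in the sphere is open and nonempty. For all small $\varepsilon\in(0,1)$, the map $\exp_p$ is a diffeomorphism on the ball of radius $\varepsilon$, with Jacobian at least $1/2$. So the sector
$$C_\varepsilon=\{\exp_p(sv):\ v\in W,\ 0<s<\varepsilon\}$$
has volume at least $c\,\varepsilon^n$, where $c>0$ does not depend on $\varepsilon$.

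Let $x\in C_\varepsilon$, and write $x=\gamma_q(t)$ with $t=\rho(x)$. Since $d(p,x)<\varepsilon$ and $\rho(p)=1$, part (a) and the triangle inequality give
$$1-\varepsilon<t\le1,\qquad 1\le d(p,q)<1+\varepsilon .$$
Moreover $d(p,q)\ne1$. Otherwise $\gamma_q(1)=p$, so $x=\exp_p((1-t)w)$ with $w=-\gamma_q'(1)\in S$ and $0\le 1-t<\varepsilon$. By injectivity of $\exp_p$ on the $\varepsilon$-ball, such a point is not in $C_\varepsilon$. Hence $q$ belongs to
$$\Sigma_\varepsilon=\{q\in\partial M:\ 1<d(p,q)<1+\varepsilon\}.$$

We have shown that $C_\varepsilon\subset E(Z)$, where $Z$ is the Borel set of pairs $(q,t)\in\Sigma_\varepsilon\times(1-\varepsilon,1]$ in the domain of $E$ that satisfy $\rho(E(q,t))=t$. By the Lemma, $|\det dE|\le(1-t)^{n-1}$ on $Z$. So (F3) gives
$$c\,\varepsilon^n\le\operatorname{vol}C_\varepsilon\le\operatorname{area}(\Sigma_\varepsilon)\int_{1-\varepsilon}^1(1-t)^{n-1}\,dt=\operatorname{area}(\Sigma_\varepsilon)\,\frac{\varepsilon^n}{n}. \tag{2}$$
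Thus $\operatorname{area}(\Sigma_\varepsilon)\ge nc$ for all small $\varepsilon$.

On the other hand, the sets $\Sigma_\varepsilon$ have compact closure, hence finite area, and they decrease to the empty set as $\varepsilon\downarrow0$. So their areas tend to $0$. This contradiction proves the claim.

### Step 3. The exponential map is an isometry

By Step 2, $F=\exp_p$ is defined on the closed unit ball $B\subset T_pM$, and for each unit vector $v$ there is $q\in\partial M$ with
$$F(sv)=\gamma_q(1-s),\qquad \rho(F(sv))=1-s\qquad(0\le s\le1).$$
In particular, $F$ maps interior to interior and boundary to boundary, and $F^{-1}(p)=\{0\}$.

Let $e(s)$ be a parallel normal field along $s\mapsto F(sv)$. The Lemma gives $A(1-s)=sI$, so $s\,e(s)$ is a Jacobi field. It has the same initial value and derivative as the Jacobi field $dF_{sv}(s\,e(0))$. Hence $dF_{sv}(e(0))=e(s)$. Also, $dF_{sv}(v)$ is the velocity of the geodesic. So $dF_{sv}$ is parallel transport, which is a linear isometry.

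Thus $F\colon B\to M$ is a local isometry of manifolds with boundary. Since $B$ is compact and $M$ is connected, $F$ is a covering map. It has one sheet because $F^{-1}(p)=\{0\}$. So $F$ is an isometry, which proves (b).

Finally, suppose that $\partial M$ is compact. Then $M$ is bounded by (a), hence compact by (F1), so $\rho$ attains its supremum. If this supremum is $1$, then (b) applies. Conversely, the unit ball has $\sup\rho=1$. This proves (c). ∎

## 4. Other curvature bounds

This section is not needed for the Theorem. It records that the same argument gives Kasue's general statement.

Let $\kappa,k\in\mathbb R$, and assume that $\mathrm{Ric}\ge(n-1)\kappa$ and $H\ge(n-1)k$. Suppose that the solution of
$$f''+\kappa f=0,\qquad f(0)=1,\qquad f'(0)=-k$$
has a first positive zero $L$. *Then $\rho\le L$. If $\rho(p)=L$ for some $p$, then $M$ is isometric to a closed ball of radius $L$ in the simply connected space form of curvature $\kappa$.*

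In Step 1, identity (1) now gives $j''+\kappa j\le0$. On $[0,\min(\ell,L))$, the function $w=j'f-jf'$ is therefore nonincreasing, with $w(0)\le0$. Since $(j/f)'=w/f^2$, we get $j\le f$ there. Hence $\ell\le L$ and $|\det A(\ell)|\le f(\ell)^{n-1}$. Suppose that $\ell=L$. The integral of $f^{-2}$ diverges at $L$, so positivity of $j/f$ forces $w\equiv0$. Then $j=f$, and (1) gives $A=fI$.

In Step 2, replace the distance $1$ by $L$. The integral in (2) becomes $\int_{L-\varepsilon}^Lf^{n-1}\,dt=O(\varepsilon^n)$, which gives the same contradiction.

In Step 3, the Jacobi fields are $\sigma(s)e(s)$, where $\sigma(s)=f(L-s)/|f'(L)|$. The function $\sigma$ is positive on $(0,L]$ and solves $\sigma''+\kappa\sigma=0$ with $\sigma(0)=0$ and $\sigma'(0)=1$. So $\exp_p$ pulls the metric of $M$ back to the space form metric $ds^2+\sigma(s)^2g_{S^{n-1}}$ on the closed ball of radius $L$. The covering argument is unchanged.
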